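\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, float}
\usepackage[margin=2.7cm]{geometry}

\newcommand\diag{{\sf diag}}
\newcommand\Aut{{\sf Aut}}
\newcommand\GF{{\sf GF}}
\newcommand\Sp{{\sf Sp}}
\newcommand\GammaL{{\sf \Gamma L}}
\newcommand\AGammaL{{\sf A\Gamma L}}
\newcommand\PGammaL{{\sf P\Gamma L}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PGL{{\sf PGL}}
\newcommand\GL{{\sf GL}}
\newcommand\SL{{\sf SL}}
\newcommand\AGL{{\sf AGL}}
\newcommand\ASL{{\sf ASL}}
\newcommand\PSU{{\sf PSU}}
\newcommand\Ree{{\sf Ree}}
\newcommand\Sz{{\sf Sz}}
\newcommand\Co{{\sf Co}}
\newcommand\HS{{\sf HS}}
\newcommand\McL{{\sf McL}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\calB{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

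\begin{document}

\title[Quasiprimitive rank 3 groups]
{A short proof of the classification of imprimitive quasiprimitive groups of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Devillers, Giudici, Li, Pearce and Praeger, a finite imprimitive quasiprimitive group of rank $3$ belongs to one of two infinite families or is one of eight further groups. We give a short proof of this theorem, starting from the list of almost simple $2$-transitive groups. The proof uses no computer, handles the four families of Lie rank one by a single argument, and does not require a list of all $2$-transitive actions of the block stabilisers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A transitive permutation group has rank $3$ if a point stabiliser has three orbits. The general theory of finite rank $3$ groups was begun by Higman \cite{Higman}, and the primitive ones were determined in \cite{Bannai,KanLieb,Liebeck,LiebeckSaxl}. Devillers, Giudici, Li, Pearce and Praeger \cite{DGLPP} then found those which are imprimitive but \emph{quasiprimitive}, meaning that every nontrivial normal subgroup is transitive. Their work has since been extended to innately transitive groups \cite{BDP} and to semiprimitive groups \cite{HLZ,LYZ}. The purpose of this paper is to give a simpler proof of their theorem.

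All groups here are finite. An imprimitive group of rank $3$ has just one nontrivial block system, and it satisfies the following hypothesis (see Lemma \ref{reduction}).

\begin{hypothesis}\label{hyp}
The permutation group $G$ is transitive on $\Omega$ and preserves a partition $\calB$ into $n\geq2$ blocks of size $m\geq2$. It is $2$-transitive on $\calB$, and the group $G_B^B$ induced on a block $B$ by its stabiliser is $2$-transitive.
\end{hypothesis}

The result to be proved is \cite[Theorem 1.3]{DGLPP}. (We follow the numbering of the preprint.)

\begin{theorem}\label{mainthm}
An imprimitive rank $3$ group $G$ with $n$ blocks of size $m$ is quasiprimitive precisely when $(G,n,m,G_B^B)$ appears in Table~$\ref{maintable}$. Every entry of that table is realised by such a group.
\end{theorem}

Like the earlier proofs, ours depends on the Classification of Finite Simple Groups, through the list of almost simple $2$-transitive groups. The facts that we quote about these groups are stated in Theorem \ref{list} and Remarks \ref{coincidences} and \ref{rankone}.

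\begin{remark}
In \cite{DGLPP} the theorem is obtained by first finding all almost simple groups that satisfy Hypothesis \ref{hyp} and are faithful on $\calB$. The resulting $49$ lines of tables are then tested for rank $3$, and seven of the eight individual examples are confirmed with {\sc Magma}. A second route is provided by Reid \cite{Reid}, who classifies the larger class of groups that are faithful on $\calB$ and transitive on ordered pairs of points from different blocks. His proof also uses Hering's classification of transitive linear groups, and calculations in GAP. We do not recover either of these wider classifications. In return, the argument becomes shorter in three ways.
\begin{itemize}
\item[(i)] For groups of Lie rank one we examine the torus first. The unipotent radical is then forced to act trivially on a block merely because it is a $p$-group, so its normal structure is never needed.
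\item[(ii)] Both infinite families come from one lemma on $\GammaL(1,q)$. In dimension at least $3$, a single diagonal matrix shows that the rank is $3$.
\item[(iii)] All examples are verified by the same test. For the individual groups, a parity argument and a coprime index argument replace the machine calculations.
\end{itemize}
\end{remark}

\begin{remark}
Several ingredients are borrowed, although we include their proofs. Lemma \ref{reduction} and the divisibility and non-conjugacy conditions in Lemma \ref{tests} are from \cite{DGLPP}, the uniqueness of $\calB$ being due to Higman \cite{Higman}. The division into cases for $\PSL(a,q)$ also follows \cite{DGLPP}, as does the use of divisibility for the small groups. The factorisation in Lemma \ref{tests} and its application to $\HS$ are in \cite{Reid}, where a more general form of the first assertion of Lemma \ref{kernel} is also obtained. Our description of the subgroups of $\GammaL(1,q)$ is Foulser's standard form \cite{Foulser}. The calculation with symplectic transvections is classical \cite[Section 7.7]{DM}, and the parity argument for $M_{11}$ was suggested by the fact that a nontrivial regular two-graph has an even number of points \cite{Taylor}.
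\end{remark}

Section \ref{sec:table} contains the table and its notation, Section \ref{sec:general} three elementary lemmas, and Section \ref{sec:proof} the proof of Theorem \ref{mainthm}.

\section{Table for Theorem \ref{mainthm}}\label{sec:table}

Let $q=p^e$ with $p$ prime, let $\omega$ generate $\GF(q)^*$, and let $\sigma$ be the Frobenius map. Put
\[
\Gamma=\GammaL(1,q)=\la\omega\ra\rtimes\la\sigma\ra,\qquad \omega^\sigma=\omega^p.
\]
Call a triple of integers $(d,i,r)$ with $d,i>0$ \emph{admissible} if
\[
d\mid q-1,\qquad i\mid e,\qquad d\ \Big|\ r\,\frac{q-1}{p^i-1},
\]
and for such a triple write $\Gamma(d,i,r)=\la\omega^d,\sigma^i\omega^r\ra$. Since $(\sigma^i\omega^r)^{e/i}=\omega^{r(q-1)/(p^i-1)}$, the third condition says exactly that this group meets $\la\omega\ra$ in $\la\omega^d\ra$. Hence every subgroup of $\Gamma$ has the form $\Gamma(d,i,r)$, where $d$ and $i$ are unique and $r$ is unique modulo $d$. Its index in $\Gamma$ is $di$.

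For $a\geq2$, extend the determinant to a homomorphism $\det:\GammaL(a,q)\to\Gamma$ by $\sigma^jA\mapsto\sigma^j\det A$. This map is onto, has kernel $\SL(a,q)$, and sends the scalars onto $\la\omega^a\ra$. So the groups $G$ with $\PSL(a,q)\leq G\leq\PGammaL(a,q)$ correspond to the subgroups
\[
D=\Gamma(d,i,r)\quad\text{with } d\mid a \text{ and } 0\leq r<d.
\]
Explicitly, $G$ is generated by $\PSL(a,q)$ and the images of $\tau^d$ and $\sigma^i\tau^r$, where $\tau=\diag(1,\ldots,1,\omega)$. In Lines 2 and 3 of Table \ref{maintable}, $G$ is such a group and $d,i,r$ are its parameters.

\begin{table}[H]
\centering\small
\begin{tabular}{|l|l|l|l|l|p{5.9cm}|}
\hline
Line&$G$&$n$&$m$&$G_B^B$&Conditions\\
\hline
1&$M_{11}$&$11$&$2$&$C_2$&\\
2&$G\geq\PSL(2,q)$&$q+1$&$2$&$C_2$&$(d,r)=(2,1)$ and $4\mid\frac{q-1}{p^i-1}$\\
3&$G\geq\PSL(a,q)$&$\frac{q^a-1}{q-1}$&$m$&$\AGL(1,m)$&$a\geq3$; $m$ is prime; $p^i$ has order $m-1$ modulo $m$; $(dm,i,s)$ is admissible for some $s\equiv r\pmod d$; and $\gcd(dm,a)=d$\\
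4&$\PGL(3,4)$&$21$&$6$&$\PSL(2,5)$&\\
5&$\PGammaL(3,4)$&$21$&$6$&$\PGL(2,5)$&\\
6&$\PSL(3,5)$&$31$&$5$&$S_5$&\\
7&$\PSL(5,2)$&$31$&$8$&$A_8$&\\
8&$\PGammaL(3,8)$&$73$&$28$&$\Ree(3)$&\\
9&$\PSL(3,2)$&$7$&$2$&$C_2$&\\
10&$\PSL(3,3)$&$13$&$3$&$S_3$&\\
\hline
\end{tabular}
\medskip
\caption{The groups of Theorem \ref{mainthm}}\label{maintable}
\end{table}

These conditions are equivalent to those of \cite{DGLPP}.
\begin{itemize}
\item[(a)] The number $(q-1)/(p^i-1)$ is the sum of the first $e/i$ powers $1,p^i,p^{2i},\ldots$. So Line 2 says that $G=\la\PSL(2,q),\sigma^i\tau\ra$, where either $p^i\equiv3\pmod4$ and $2\mid e/i$, or $p^i\equiv1\pmod4$ and $4\mid e/i$. In both cases $q\equiv1\pmod 4$. The point stabilisers are given in Proposition \ref{prop:rankone}.
\item[(b)] In Line 3, admissibility says that $dm\mid q-1$ and $dm\mid(r+\lambda d)\frac{q-1}{p^i-1}$ for some $\lambda\in\{0,\ldots,m-1\}$.
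\end{itemize}

\section{Imprimitive rank 3 groups}\label{sec:general}

Given a transitive group $G$ with a nontrivial block system $\calB$, fix distinct blocks $B,B'$ and a point $v\in B$, and write
\[
P=G_B,\qquad L=G_{B,B'},\qquad H=G_v.
\]

\begin{lemma}\label{reduction}
The group $G$ has rank $3$ if and only if Hypothesis $\ref{hyp}$ holds and $L$ is transitive on $B\times B'$. In that case $\calB$ is the only nontrivial block system, and $G$ is quasiprimitive if and only if it is faithful on $\calB$. If $G$ has rank $3$ and is quasiprimitive, then it is almost simple.
\end{lemma}

\begin{proof}
Two points are equal, or distinct in the same block, or in different blocks. The rank is $3$ exactly when each of these three relations is a single orbit, which gives the first assertion. Suppose that the rank is $3$. Then $B\setminus\{v\}$ is the shorter of the two orbits of $H$ on $\Omega\setminus\{v\}$, so $\calB$ is unique. The orbits of a nontrivial intransitive normal subgroup must therefore be the blocks, and the second assertion follows. Finally, if $G$ is quasiprimitive then a minimal normal subgroup has order at least $mn$, so it is not regular on $\calB$. By Burnside's theorem \cite[Theorem 4.1B]{DM}, a $2$-transitive group with a non-regular minimal normal subgroup is almost simple.
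\end{proof}

Under Hypothesis \ref{hyp}, we let $t$ denote any element of $G$ that interchanges $B$ and $B'$. It normalises $L$. We shall often use the fact that a normal subgroup of $P$ is either trivial or transitive on $B$.

\begin{lemma}\label{tests}
Assume Hypothesis $\ref{hyp}$.
\begin{itemize}
\item[(A)] If $G$ has rank $3$, then $m^2$ divides $|L|$.
\item[(B)] If $G$ has rank $3$, then $|L:L_v|=m$ and $L=L_vL_v^t$. In particular, $L_v$ and $L_v^t$ are not conjugate in $L$, and $t$ does not induce an inner automorphism of $L$.
\item[(C)] If a subgroup $Y$ of $L$ is transitive on $B$ and trivial on $B'$, then $G$ has rank $3$.
\end{itemize}
\end{lemma}

\begin{proof}
If the rank is $3$, then $L$ is transitive on $B\times B'$. This gives (A), and shows that $L_v$ has index $m$ and is transitive on $B'$. Since $L_v^t$ is the stabiliser in $L$ of $v^t\in B'$, we obtain (B). In (C), the subgroup $\la Y,Y^t\ra$ of $L$ is transitive on $B\times B'$.
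\end{proof}

The next lemma is the source of both infinite families.

\begin{lemma}\label{gamma}
Let $D=\Gamma(d,i,r)$, and let $E$ be a subgroup of index $m$ in $D$ that does not contain $C=\la\omega^d\ra$. Then $D$ is $2$-transitive on the cosets of $E$ if and only if $m$ is prime, $p^i$ has order $m-1$ modulo $m$, and $E=\Gamma(dm,i,s)$ for an admissible triple with $s\equiv r\pmod d$. In that case $D$ induces $\AGL(1,m)$ and $\omega^d$ induces an $m$-cycle. For a given $m>2$, all these subgroups $E$ are conjugate in $D$.
\end{lemma}

\begin{proof}
A nontrivial cyclic normal subgroup of a primitive group is regular of prime order. So if the action is $2$-transitive, then $m$ is prime, $D=EC$ and $E\cap C=\la\omega^{dm}\ra$; that is, $E=\Gamma(dm,i,s)$ with $s\equiv r\pmod d$. For any $E$ of this form, label the coset $E\omega^{dx}$ by $x\in\mathbb Z/m\mathbb Z$. The generators $\omega^d$ and $\sigma^i\omega^s$ of $D$ act as $x\mapsto x+1$ and $x\mapsto p^ix$, which proves all but the last assertion. Conjugating $E$ by $\omega^d$ replaces $s$ by $s+d(1-p^i)$, and $1-p^i$ is invertible modulo $m$ when $p^i$ has order $m-1>1$.
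\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

In Propositions \ref{prop:small}, \ref{prop:rankone} and \ref{prop:linear} and Lemma \ref{kernel}, we assume that $G$ satisfies Hypothesis \ref{hyp}, is faithful on $\calB$, and is almost simple with socle $T$. To construct such an action from a $2$-transitive group $G$ with point stabiliser $P$, it suffices to choose a $2$-transitive action of $P$, with point stabiliser $H$ say, and to let $G$ act on the cosets of $H$.

We use the list of $2$-transitive groups in the following form; see \cite[Table 7.4]{Cameron} and \cite[Section 7.7]{DM}, and \cite{atlas} for the stabilisers in Table \ref{small}.

\begin{theorem}\label{list}
Up to permutational isomorphism, an almost simple $2$-transitive group $G$ of degree $n$ is one of the following:
\begin{itemize}
\item[(a)] $A_n$ or $S_n$ with $n\geq6$; or $\Sp(2\ell,2)$ with $\ell\geq3$, acting on the quadratic forms of one type that polarise to its symplectic form;
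\item[(b)] a group in Table $\ref{small}$, with one-point stabiliser $P$ and two-point stabiliser $L$;
\item[(c)] a group with simple socle $\PSL(2,q)$, $\Sz(q)$, $\Ree(q)$ or $\PSU(3,q_0)$, in its natural action of degree $q+1$, $q^2+1$, $q^3+1$ or $q_0^3+1$ respectively;
\item[(d)] a group between $\PSL(a,q)$ and $\PGammaL(a,q)$ with $a\geq3$, acting on the $1$-subspaces of $\GF(q)^a$.
\end{itemize}
\end{theorem}

Here $A_5$ and $S_5$ of degree $5$ fall under (c) with $q=4$.

\begin{table}[H]
\centering\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$G$&$n$&$P$&$L$&$|L|$&$m$\\
\hline
$\PGammaL(2,8)$&$28$&$C_9\rtimes C_6$&$C_2$&$2$&$2,3$\\
$\PSL(2,11)$&$11$&$A_5$&$S_3$&$6$&$5,6$\\
$A_7$&$15$&$\PSL(3,2)$&$A_4$&$12$&$7,8$\\
$M_{11}$&$11$&$M_{10}$&$C_3^2\rtimes Q_8$&$72$&$\mathbf{2},10$\\
$M_{11}$&$12$&$\PSL(2,11)$&$A_5$&$60$&$11,12$\\
$M_{12}$&$12$&$M_{11}$&$M_{10}$&$720$&$11,\mathbf{12}$\\
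$M_{22}$&$22$&$\PSL(3,4)$&$\ASL(2,4)$&$960$&$21$\\
$M_{22}.2$&$22$&$\PSL(3,4).2$&$\ASL(2,4).2$&$1920$&$\mathbf{2},21$\\
$M_{23}$&$23$&$M_{22}$&$\PSL(3,4)$&$20160$&$22$\\
$M_{24}$&$24$&$M_{23}$&$M_{22}$&$443520$&$23$\\
$\HS$&$176$&$\PSU(3,5).2$&$\Aut(A_6)$&$1440$&$\mathbf{2},126$\\
$\Co_3$&$276$&$\McL.2$&$\PSU(4,3).2$&$6531840$&$\mathbf{2}$\\
\hline
\end{tabular}
\medskip
\caption{The groups in Theorem \ref{list}(b)}\label{small}
\end{table}

\begin{remark}\label{coincidences}
Theorem \ref{list}, together with the known isomorphisms between simple groups, also gives the following.
\begin{itemize}
\item[(i)] The last column of Table \ref{small} lists the degrees of all $2$-transitive actions of $P$. (Outside the first row, $P$ is almost simple with socle of index at most $2$. In the first row, its $2$-transitive quotients are $C_2$ and $S_3$.)
\item[(ii)] For $k\geq9$, the only $2$-transitive action of $A_k$ is the natural one.
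\item[(iii)] Let $\PGL(b,q)\leq X\leq\PGammaL(b,q)$ with $\PSL(b,q)$ simple. A faithful $2$-transitive action of $X$ of degree $m$ is the action on points or on hyperplanes, unless
\[
(b,q,m)\in\{(2,4,6),\ (2,5,5),\ (2,8,28),\ (3,2,8),\ (4,2,8)\}.
\]
If $(b,q,m)=(2,8,28)$, then $X=\PGammaL(2,8)\cong\Ree(3)$. (The actions of $\PSL(2,7)$, $\PSL(2,9)$ and $\PSL(2,11)$ of degrees $7$, $6$ and $11$ do not extend to $\PGL(2,q)$.)
\end{itemize}
\end{remark}

\begin{prop}\label{prop:small}
In cases {\rm(a)} and {\rm(b)} of Theorem $\ref{list}$, a group of rank $3$ is as in Line $1$ of Table $\ref{maintable}$. This line is realised.
\end{prop}

\begin{proof}
Suppose that $G$ has rank $3$. For $G=S_n$ we may take $t$ to be a transposition of $\calB$. Then $t$ centralises $L$, contrary to (B).

The same happens for $G=\Sp(2\ell,2)$. Let $\beta$ be the symplectic form, and let $f,f'$ be the quadratic forms corresponding to $B,B'$. Then $f'=f+\beta(\,\cdot\,,u)$ for a unique vector $u$, which $L$ fixes. Since $f'(x)=f(x+u)+f(u)$ and the two forms have the same type, $f(u)=0$. Hence the transvection $x\mapsto x+\beta(x,u)u$ interchanges $f$ and $f'$, and it centralises $L$.

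For $G=A_n$, the simple group $P=A_{n-1}$ is faithful on $B$, so $m\geq n-1\geq5$. This action is not the natural one, as $L=A_{n-2}$ is transitive on $B$. Thus $n\leq9$, and (A) shows that $m^2$ divides $|A_7|=2^3\cdot3^2\cdot5\cdot7$. So $m=6$ and $n\leq7$, and now (A) gives $36\mid60$, which is false.

In Table \ref{small}, only the five bold entries satisfy (A). For $M_{12}$, $M_{22}.2$ and $\Co_3$, the group $L$ has a unique subgroup of index $2$, and this contains every subgroup of index $m$. (For $M_{12}$, use the fact that $A_6$ has no subgroup of order $30$.) So $L\neq L_vL_v^t$. For $\HS$, every automorphism of $L=\Aut(A_6)$ is inner. By (B), only Line 1 remains.

Conversely, let $G=M_{11}$, $P=M_{10}$ and $H=A_6$. As $H$ is transitive on $\calB\setminus\{B\}$, the subgroup $L\cap H$ has index $2$ in $L$. The stabiliser of three blocks $B,B',B''$ is a Sylow $2$-subgroup $Q_8$ of $L$, and it is regular on the other eight blocks because $M_{11}$ is sharply $4$-transitive. Choose $g\in Q_8\setminus H$. Then $g$ has order $4$, has four $4$-cycles on the points of those eight blocks, and transposes the two points of $B$. Since $G$ is simple, $g$ is an even permutation of $\Omega$. It is therefore trivial on one of $B',B''$, say $B'$, and (C) applies with $Y=\la g\ra$.
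\end{proof}

We turn to the groups of Lie rank one.

\begin{remark}\label{rankone}
Let $G$ be as in Theorem \ref{list}(c), and put $q=q_0^2$ in the unitary case. We need the following standard facts; see \cite[Chapters 13 and 14]{Carter}, \cite[Section 7.7]{DM} and \cite{Ree,Suzuki}. The group $\Aut(T)$ acts on $\calB$, and its stabiliser of $B$ and $B'$ can be identified with $\Gamma$, with $\omega$ generating the torus and $\sigma$ the field automorphisms. We have $P=Q\rtimes L$ for a $p$-group $Q$, and $L=\Gamma(d,i,r)$ with $d$ dividing $d_0$. The element $t$ can be chosen in $T$ so that $\sigma^t=\sigma$ and $\omega^t=\omega^{-k}$. Here $d_0$ and $k$ are as follows.
\[
\begin{array}{c|ccc}
T&\PSL(2,q)&\Sz(q),\ \Ree(q)&\PSU(3,q_0)\\ \hline
d_0&\gcd(2,q-1)&1&\gcd(3,q_0+1)\\
k&1&1&q_0
\end{array}
\]
Note that $d$ always divides $k+1$. For $\PSL(2,q)$ we identify $\omega$ with $\diag(1,\omega)$, so that $d,i,r$ are the parameters of Section \ref{sec:table}. For $\PSU(3,q_0)$, with the antidiagonal Hermitian form, $\omega$ is identified with $\diag(\omega,1,\omega^{-q_0})$ and $t$ is the map $(x_1,x_2,x_3)\mapsto(x_3,-x_2,x_1)$.
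\end{remark}

\begin{prop}\label{prop:rankone}
In case {\rm(c)} of Theorem $\ref{list}$, the rank is $3$ if and only if $G$ is as in Line $2$ of Table $\ref{maintable}$ and $H=Q\rtimes\Gamma(4,i,s)$ with $s\in\{1,3\}$. Every entry of Line $2$ is realised.
\end{prop}

\begin{proof}
Suppose that $G$ has rank $3$, and let $C=\la\omega^d\ra$. If $C\leq L_v$, then $L_v/C$ and $L_v^t/C$ are subgroups of the same order in the cyclic group $L/C$, so they are equal, contrary to (B). Hence the orbits on $B$ of the normal subgroup $C$ of $L$ have a common length greater than $1$. This length divides both $m$ and $q-1$, so $m$ is not a power of $p$. It follows that $Q$ is intransitive, and hence trivial, on $B$.

Thus $L$ is $2$-transitive on $B$. By Lemma \ref{gamma}, $L_v=\Gamma(dm,i,s)$ with $s\equiv r\pmod d$, and then $L_v^t=\Gamma(dm,i,-ks)$. These subgroups are not conjugate in $L$, so $m=2$ by the same lemma, and
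\[
2d\nmid(k+1)s.
\]
Now $2d\mid q-1$, so $q$ is odd and $k+1$ is even. As $d\mid k+1$, the displayed condition forces $d$ to be even and $s$ to be odd. Therefore $T=\PSL(2,q)$ and $(d,r)=(2,1)$. The admissibility of $(4,i,s)$ gives $4\mid(q-1)/(p^i-1)$, and $H=QL_v$ is as stated.

Conversely, for $G$ as in Line 2 and $s\in\{1,3\}$, the triple $(4,i,s)$ is admissible, so $H=Q\rtimes\Gamma(4,i,s)$ has index $2$ in $P$. The kernels of $L$ on $B$ and $B'$ are the distinct subgroups $\Gamma(4,i,s)$ and $\Gamma(4,i,-s)$ of index $2$, and (C) applies to the second of them.
\end{proof}

It remains to treat the linear groups of dimension at least $3$.

\begin{remark}\label{linear}
Let $G$ be as in Theorem \ref{list}(d), and let $D=\Gamma(d,i,r)$ be the corresponding subgroup of $\Gamma$. Let $e_1,\ldots,e_a$ be the standard basis of $V=\GF(q)^a$, let $B,B'$ correspond to $\la e_1\ra,\la e_2\ra$, and put $W=V/\la e_1\ra$. Each element of $P$ is represented by a unique semilinear map fixing $e_1$. In this way $P$ acts on $W$, with image $\{x\in\GammaL(W)\mid\det x\in D\}$. Define three normal subgroups of $P$.
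\begin{itemize}
\item $Q$ is the kernel of this action. It is elementary abelian of order $q^{a-1}$, and is minimal normal in $P$ because $\SL(W)$ permutes its nonidentity elements transitively.
\item $N$ is the preimage of $\SL(W)$. The determinant identifies $P/N$ with $D$, and maps $T\cap P$ into $\la\omega^a\ra$.
\item $R$ is the preimage of the scalars. Thus $R$ consists of the elements fixing every $2$-subspace containing $e_1$, and $\PGL(W)\leq P/R\leq\PGammaL(W)$. The first inclusion holds because $\SL(V)$ contains $\diag((\det A)^{-1},A)$ for every $A\in\GL(a-1,q)$.
\end{itemize}
\end{remark}

\begin{lemma}\label{kernel}
If $G$ is as in Remark $\ref{linear}$ and has rank $3$, then $Q$ is trivial on $B$. Moreover, so is at least one of $N$ and $R$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is nontrivial on $B$. Being an abelian minimal normal subgroup, it is then regular, so $m=q^{a-1}$ and $H$ is a complement to $Q$ in $P$. The $p$-part of $|L|=|G|/(n(n-1))$ is at most $e\,q^{\binom a2-1}<q^{\binom a2}$. So (A) gives $2(a-1)<\binom a2$, that is, $a\geq5$.

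Let $U=\la e_1,e_2\ra$. Since $H$ is transitive on $\calB\setminus\{B\}$, its subgroup $H_U$ is transitive on the $q$ projective points of $U$ other than $\la e_1\ra$. The group induced on them lies in $\AGammaL(1,q)$ and so is soluble. On the other hand, $H_U$ is isomorphic to the stabiliser in $P/Q$ of a $1$-subspace of $W$. It therefore has a normal subgroup $\ASL(a-2,q)$, the stabiliser of a vector in $\SL(W)$, of index dividing $(q-1)^2e$. This subgroup is perfect, as $a-2\geq3$, so it fixes all $q$ points. Hence $q\mid(q-1)^2e$, which is impossible since $e<q$.

So $Q$ is trivial on $B$, and the induced groups $N^B$ and $R^B$ commute. If $R^B\neq1$, then $R^B$ is a transitive cyclic group, so it is self-centralising and contains $N^B$. But $|R^B|$ divides $q-1$, while $\SL(W)$ is generated by $p$-elements. Thus $N^B=1$.
\end{proof}

\begin{prop}\label{prop:linear}
In case {\rm(d)} of Theorem $\ref{list}$, a group of rank $3$ is as in one of Lines $3$ to $10$ of Table $\ref{maintable}$. Every entry of these lines is realised.
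\end{prop}

\begin{proof}
By Lemma \ref{kernel} there are two cases to consider.

\smallskip\noindent
\emph{Case 1: $N$ is trivial on $B$.} Here $P$ acts on $B$ through $D$. Suppose that $G$ has rank $3$. By Lemma \ref{reduction}, $T$ is transitive on $\Omega$, so $T\cap P$ is transitive on $B$. Hence the element $\omega^a$ of $\la\omega^d\ra$ acts nontrivially, and Lemma \ref{gamma} applies. As $\omega^d$ is a cycle of prime length $m$, we have $m\nmid a/d$, that is, $\gcd(dm,a)=d$. This gives Line 3.

Conversely, assume the conditions of Line 3, and let $P$ act through $D$ on the cosets of $\Gamma(dm,i,s)$. By Lemma \ref{gamma}, $P$ induces $\AGL(1,m)$ and $\omega^a$ is an $m$-cycle. Consider
\[
h=\diag(\omega^{-1},1,\omega,1,\ldots,1).
\]
This matrix fixes $e_2$ and has determinant $1$, so it represents an element of $L\cap N^t$, which is trivial on $B'$. The representative of that element fixing $e_1$ is $\omega h$, of determinant $\omega^a$. So the element is an $m$-cycle on $B$, and (C) applies.

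\smallskip\noindent
\emph{Case 2: $R$ is trivial on $B$ and $N$ is not.} Here $P$ acts on $B$ through $X=P/R$, and $\PSL(W)$ acts nontrivially. Suppose that $G$ has rank $3$. The group $L$ is transitive on $B$ and fixes a $1$-subspace of $W$, so the action of $X$ on $B$ is not its action on the points or the hyperplanes of $W$.

If $(a,q)=(3,2)$, then $X=S_3$ and the only remaining degree is $m=2$. If $(a,q)=(3,3)$, then $X=S_4$ with $A_4$ acting nontrivially, and the only remaining degree is $m=3$. These are Lines 9 and 10. Otherwise $X$ is almost simple and faithful on $B$, and Remark \ref{coincidences}(iii) gives
\[
(a,q,m)\in\{(3,4,6),\ (3,5,5),\ (3,8,28),\ (4,2,8),\ (5,2,8)\}.
\]
For $(4,2,8)$ we have $|L|=96$, contrary to (A). For $(3,4,6)$ we have $|L|=48\,|G:T|$, so (A) forces $3$ to divide $|G:T|$, and $G\geq\PGL(3,4)$. For $(3,8,28)$ we have $X=\PGammaL(2,8)$, so $G=\PGammaL(3,8)$. In the other two cases $T=\PGammaL(a,q)$. We obtain Lines 4 to 8.

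Conversely, in each of Lines 4 to 10 we have $G\geq\PGL(a,q)$, and $X$ has a $2$-transitive action of degree $m$ that induces the listed group and in which $\PGL(W)$ is transitive. Let $Y$ be the group of all linear maps that fix $e_1$ and induce the identity on $V/\la e_2\ra$, regarded as a subgroup of $\PGL(a,q)$. Then $Y\leq L\cap R^t$, so $Y$ is trivial on $B'$. By (C), it suffices to show that its image $\overline Y$ in $\PGL(W)$ is transitive on $B$. Recall that in a transitive group of degree $m$, any subgroup of index coprime to $m$ is transitive.

If $a=3$, then $\overline Y$ is the full stabiliser of a projective point in $\PGL(2,q)$, of index $q+1$. The pairs $(q+1,m)$ that occur are
\[
(3,2),\quad(4,3),\quad(5,6),\quad(6,5),\quad(9,28),
\]
and each is coprime. If $G=\PSL(5,2)$, then $\overline Y$ is a normal subgroup of order $8$ in the stabiliser $S$ of a projective point in $\GL(4,2)\cong A_8$. As $S$ has index $15$, it is transitive on the eight points of $B$ and contains a $7$-cycle. So $S$ is $2$-transitive, and $\overline Y$ is transitive.
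\end{proof}

\begin{proof}[Proof of Theorem $\ref{mainthm}$]
Let $G$ be imprimitive of rank $3$. If $G$ is quasiprimitive, then by Lemma \ref{reduction} it satisfies Hypothesis \ref{hyp}, is faithful on $\calB$ and is almost simple. Theorem \ref{list} and Propositions \ref{prop:small}, \ref{prop:rankone} and \ref{prop:linear} place it in Table \ref{maintable}. These propositions also realise each entry by a rank $3$ action that is faithful on the blocks, and hence quasiprimitive.

Finally, suppose that $G$ and $n$ appear in Table \ref{maintable}, and let $T$ be the socle of $G$. Either $G=T$, or $|G:T|\leq(q-1)e<n(n-1)$. So the $2$-transitive group induced on $\calB$ is not a quotient of $G/T$. Since every nontrivial normal subgroup of $G$ contains $T$, the group $G$ is faithful on $\calB$, and it is quasiprimitive by Lemma \ref{reduction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bannai}
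E.~Bannai, Maximal subgroups of low rank of finite symmetric and alternating groups,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 18 (1972), 475--486.

\bibitem{BDP}
A.~A. Baykalov, A.~Devillers and C.~E. Praeger, Rank three innately transitive permutation groups and related $2$-transitive groups, arXiv:2212.02574.

\bibitem{Cameron}
P.~J. Cameron, \emph{Permutation groups}, London Math. Soc. Student Texts 45, Cambridge University Press, 1999.

\bibitem{Carter}
R.~W. Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem{atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DGLPP}
A.~Devillers, M.~Giudici, C.~H. Li, G.~Pearce and C.~E. Praeger, On imprimitive rank 3 permutation groups,
\emph{J. London Math. Soc. (2)} 84 (2011), 649--669; arXiv:1003.2272.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

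\bibitem{Foulser}
D.~A. Foulser, The flag-transitive collineation groups of the finite Desarguesian affine planes,
\emph{Canad. J. Math.} 16 (1964), 443--472.

\bibitem{Higman}
D.~G. Higman, Finite permutation groups of rank $3$, \emph{Math. Z.} 86 (1964), 145--156.

\bibitem{HLZ}
H.~Y. Huang, C.~H. Li and Y.~Z. Zhu, On finite permutation groups of rank three, arXiv:2311.04057.

\bibitem{KanLieb}
W.~M. Kantor and R.~A. Liebler, The rank $3$ permutation representations of the finite classical groups,
\emph{Trans. Amer. Math. Soc.} 271 (1982), 1--71.

\bibitem{LYZ}
C.~H. Li, H.~Yi and Y.~Z. Zhu, Finite semiprimitive permutation groups of rank $3$, arXiv:2412.03168.

\bibitem{Liebeck}
M.~W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc. (3)} 54 (1987), 477--516.

\bibitem{LiebeckSaxl}
M.~W. Liebeck and J.~Saxl, The finite primitive permutation groups of rank three,
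\emph{Bull. London Math. Soc.} 18 (1986), 165--172.

\bibitem{Ree}
R.~Ree, A family of simple groups associated with the simple Lie algebra of type $(G_2)$,
\emph{Amer. J. Math.} 83 (1961), 432--462.

\bibitem{Reid}
C.~D. Reid, Multiple transitivity except for a system of imprimitivity,
\emph{J. Group Theory} 27 (2024), 651--712; arXiv:2211.06848.

\bibitem{Suzuki}
M.~Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math. (2)} 75 (1962), 105--145.

\bibitem{Taylor}
D.~E. Taylor, Regular $2$-graphs, \emph{Proc. London Math. Soc. (3)} 35 (1977), 257--274.

\end{thebibliography}
\end{document}
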